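# Kurepa trees without Jech–Kunen trees: a proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Jin proved, from one inaccessible cardinal, that CH and $2^{\omega_1}>\omega_2$ are consistent with the existence of Kurepa trees and the nonexistence of Jech–Kunen trees. We give a short proof. We add a Kurepa tree in the usual way and repeat each factor of the Lévy collapse many times. One permutation argument then shows that every definable family of subsets of $\omega_1$ has size at most $\omega_1$ or exactly $2^{\omega_1}$. The same forcing gives their second theorem, on Kurepa trees with exactly $\omega_3$ branches.

## 1. Introduction

An *$\omega_1$-tree* is a tree of size and height $\omega_1$. A *branch* is a chain meeting every level. A *Kurepa tree* is an $\omega_1$-tree with countable levels and more than $\omega_1$ branches. A *Jech–Kunen tree* is an $\omega_1$-tree whose number of branches is strictly between $\omega_1$ and $2^{\omega_1}$.

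Shelah and Jin [10] proved that each of the following is consistent relative to one inaccessible cardinal.

**(A)** CH holds, $2^{\omega_1}>\omega_2$, there is a Kurepa tree, and there is no Jech–Kunen tree.

**(B)** CH holds, $2^{\omega_1}=\omega_4$, there is a Kurepa tree, and every Kurepa tree has exactly $\omega_3$ branches.

We obtain both from the following theorem.

**Theorem.** *Let $\kappa$ be inaccessible, and let $\kappa<\lambda\le\mu$ be cardinals with $\lambda^{<\kappa}=\lambda$ and $\mu^{<\kappa}=\mu$. There is a $\sigma$-closed, $\kappa$-c.c. poset that forces the following.*

1. *CH holds, $\omega_2=\kappa$, $2^{\omega_1}=\mu$, and there is a Kurepa tree.*
2. *Suppose $F\subseteq{}^{\omega_1}2$ is definable from an element of ${}^{\omega_1}2$ and ground-model parameters. If $|F|>\omega_1$, then $|F|\ge\lambda$. In particular, every $\omega_1$-tree with more than $\omega_1$ branches has at least $\lambda$ branches.*
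3. *Every Kurepa tree has exactly $\lambda$ branches.*

Parts 1 and 2 with $\lambda=\mu$ give (A). One can always take $\lambda=\kappa^+$. Under GCH one can take any regular $\lambda>\kappa$, as in [10]. The choice $\lambda=\kappa^+$, $\mu=\kappa^{++}$ gives (B), in a model where no $\omega_1$-tree has exactly $\omega_2$ branches. The cardinals $\kappa^+$ and $\kappa^{++}$ satisfy the hypotheses by Hausdorff's formula.

### Previous work

Jin [2] first proved (A) from two inaccessibles. Kunen showed that one is necessary; see [4, Theorem 4.10].

The proof in [10] combines the Lévy collapse with a two-step iteration that adds a homogeneous tree and then forces with a power of it. After showing that this adds no countable sequences, it counts the branches of a given tree in two ways:

- If the tail of the collapse adds a branch, a strong form of Silver's lemma embeds ${}^{<\omega_1}2$ into the tree.
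- If the power of the homogeneous tree adds a branch, its name is copied to other coordinates over an intermediate model.

Names are also copied in an argument of Kunen [3, Lemma 1], reused in [3, Theorem 4]. That argument works with quotients of the standard Stewart–Jech forcing for adding a Kurepa tree [1, 12], and it involves no collapse.

Poór [7] and Poór and Shelah [8] extended (B), the latter to a characterization of the possible sets of branch cardinalities of Kurepa trees. That characterization includes the consistency of part 3. It concerns trees with countable levels, whereas (A) also concerns trees with uncountable levels.

### What is new

The contribution is the proof, together with the extension from sets of branches to arbitrary definable families in part 2.

The usual Lévy collapse has only $\kappa$ coordinates, so a name that depends on them cannot be moved to $\lambda$ disjoint sets of coordinates. We therefore **repeat every collapse at least $\lambda$ times**. Every name for a branch can now be copied, so the case distinction and Silver's lemma drop out of the proof of (A).

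We also choose the name so that the trivial condition forces its relevant property, which makes homogeneity unnecessary. The copies are distinguished by amalgamating two conditions. As a result, the proof of (A) uses no iteration, quotient forcing or intermediate model, and it never examines the tree whose branches are counted.

Sections 2 and 3 prove (A). Section 4 is needed only for (B). We assume only general facts from a first course in forcing [6]: the $\Delta$-system lemma, preservation by closure and chain conditions, nice names, the maximal principle, the action of automorphisms on names and, in Section 4, the product lemma.

## 2. The forcing

Let $X$ be the disjoint union of sets $X_\alpha$ for $2\le\alpha<\kappa$, where $|X_2|=\lambda$ and $|X_\alpha|=\mu$ for $\alpha>2$. Each index in $X_\alpha$ will give a function from $\omega_1$ onto $\alpha$. The functions indexed by $X_2$ will be branches of a Kurepa tree.

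A condition in $P$ is a triple $p=(\delta_p,S_p,f_p)$ such that:

- $\delta_p<\omega_1$, and $S_p$ is a nonempty countable subset of ${}^{\delta_p}2$;
- $f_p$ is a function whose domain is a countable subset of $X$;
- for $i\in X_\alpha\cap\operatorname{dom}f_p$, we have $f_p(i)\in S_p$ if $\alpha=2$, and $f_p(i)\in{}^{<\omega_1}\alpha$ if $\alpha>2$.

Put $q\le p$ if

$$\delta_q\ge\delta_p,\qquad \{s{\restriction}\delta_p:s\in S_q\}=S_p,$$

and $f_q(i)$ is defined and extends $f_p(i)$ for every $i\in\operatorname{dom}f_p$. The trivial condition is $\mathbf 1=(0,\{\emptyset\},\emptyset)$. Thus $P$ is a version of the Stewart–Jech forcing, multiplied by a countable-support product of collapses.

For $I\subseteq X$, put

$$p|I=(\delta_p,S_p,f_p{\restriction}I),\qquad P_I=\{p|I:p\in P\}.$$

Restriction preserves the order, and $p\le p|I$. If $|I|<\kappa$, then $|P_I|<\kappa$, because $\kappa$ is inaccessible.

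**Lemma 1.**

(a) *If $q\in P_K$ and $q\le p|K$, then $p$ and $q$ are compatible.*

(b) *$P$ is $\kappa$-c.c.*

(c) *$P$ is $\sigma$-closed.*

*Proof.* (a) Extend $f_q$ to the indices $i\in\operatorname{dom}f_p\setminus K$. If $i\in X_2$, assign any extension of $f_p(i)$ in $S_q$. Otherwise assign $f_p(i)$. The resulting condition extends both $p$ and $q$.

(b) Among any $\kappa$ conditions, $\kappa$ many have domains forming a $\Delta$-system with a countable root $R$. Since $|P_R|<\kappa$, two of these satisfy $p|R=q|R$. Apply (a) with $K=\operatorname{dom}f_q$.

(c) Let $(\delta_n,S_n,f_n)$, $n<\omega$, be a decreasing sequence. Put $\delta=\sup_n\delta_n$. For $i\in\bigcup_n\operatorname{dom}f_n$, let $f(i)$ be the union of those $f_n(i)$ that are defined.

Call $s\in{}^\delta2$ a *thread* if $s{\restriction}\delta_n\in S_n$ for all $n$. Each $f(i)$ with $i\in X_2$ is a thread. Each member of each $S_n$ extends to a thread, by choosing successive extensions. Let $S$ be a countable set of threads containing these $f(i)$ and an extension of each member of $\bigcup_nS_n$. Then $(\delta,S,f)$ is a lower bound. ∎

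So $P$ adds no $\omega$-sequences of ground-model elements, and it preserves $\omega_1$ and all cardinals $\ge\kappa$. Let $G$ be $P$-generic over the ground model $V$.

**Proof of part 1.** Any condition can be extended in each of the following ways:

- add any index to the domain;
- lengthen the values outside $X_2$ arbitrarily;
- raise $\delta_p$ to any larger countable ordinal, padding the members of $S_p$ and the values on $X_2$ with zeros;
- raise $\delta_p$ by one, replace $S_p$ by $\{s^\frown e:s\in S_p,\ e<2\}$, and append a freely chosen bit to each value on $X_2$.

For $i\in X_\alpha$, let $g_i=\bigcup\{f_p(i):p\in G,\ i\in\operatorname{dom}f_p\}$. By density, these are pairwise distinct functions from $\omega_1$ onto $\alpha$. Hence $\kappa=\omega_2$ in $V[G]$. CH holds because no reals are added and $(2^\omega)^V<\kappa$.

The $g_i$ with $i\in X_3$ show that $2^{\omega_1}\ge\mu$. Conversely, $|P|=\mu$, so there are at most $(\mu^{<\kappa})^{\omega_1}=\mu$ nice names for subsets of $\omega_1$.

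Finally, $g_i{\restriction}\delta_p\in S_p$ for all $i\in X_2$ and $p\in G$, since $p$ has an extension in $G$ with $i$ in its domain. Therefore the tree

$$\{g_i{\restriction}\delta:i\in X_2,\ \delta<\omega_1\}$$

has countable levels. It has at least $\lambda$ branches, so it is a Kurepa tree. ∎

## 3. Copying a name

For $I\subseteq X$ in $V$, an *$I$-name* is a name in $V$ consisting of pairs $\langle\check z,p\rangle$ with $z\in\omega_1\times2$ and $p\in P_I$. We need three observations.

**(N1)** If $|I|<\kappa$, there are fewer than $\kappa$ many $I$-names. This holds because $|P_I|<\kappa$ and $\kappa$ is inaccessible.

**(N2)** Every name for an element of ${}^{\omega_1}2$ is forced to equal an $I$-name, for some $I$ with $|I|<\kappa$. Indeed, a nice name for its graph uses $\omega_1$ antichains, each of size less than $\kappa$.

**(N3)** If $\sigma$ is an $I$-name, $z\in\sigma^G$ and $r\in G$, then some $p\in G\cap P_I$ below $r|I$ forces $z\in\sigma$. To see this, take $u\in G$ with $\langle\check z,u\rangle\in\sigma$, take $w\in G$ below $u$ and $r$, and let $p=w|I$.

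The next lemma is an analogue of the familiar fact that mutually generic extensions share no new set of ordinals. That fact has been applied to small definable sets before, for example in [5].

**Lemma 2.** *If $x\in{}^{\omega_1}2$ is the value under $G$ of both a $J$-name and a $K$-name, then it is the value of a $(J\cap K)$-name.*

*Proof.* Let $x=\sigma^G=\tau^G$, where $\sigma$ is a $J$-name and $\tau$ is a $K$-name. Put $I=J\cap K$. Adding $X\setminus K$ to $J$ does not change $I$, so we may assume $J\cup K=X$. Choose $r\in G$ forcing $\sigma=\tau\in{}^{\omega_1}2$, and define the $I$-name

$$\rho=\{\langle\check z,\,p|I\rangle:\ z\in\omega_1\times2,\ \ p\in P_J,\ \ p\le r|J,\ \ p\Vdash z\in\sigma\}.$$

By (N3), $x\subseteq\rho^G$.

Conversely, suppose $(\gamma,e)\in\rho^G$, as witnessed by $p\in P_J$. Then $p|K=p|I\in G$. By (N3), applied to a common extension of $p|K$ and $r$ in $G$, there is $q\in P_K$ below both $p|K$ and $r|K$ that forces $(\gamma,e')\in\tau$, where $e'=x(\gamma)$.

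By Lemma 1(a), $p$ and $q$ have a common extension. It lies below $r|J$ and $r|K$, hence below $r$. It therefore forces $(\gamma,e)$ and $(\gamma,e')$ to belong to the same function. Thus $e=x(\gamma)$, and $\rho^G=x$. ∎

**Proof of part 2.** Let $\varphi$ be a formula, possibly with parameters from $V$, and write $F(a)$ for $\{x\in{}^{\omega_1}2:\varphi(x,a)\}$. Suppose that in $V[G]$ we have $a\in{}^{\omega_1}2$ and $|F(a)|>\omega_1$. By (N2), $a$ has an $I$-name $\dot a$ with $|I|<\kappa$.

Work in $V$. Let $\dot N=\{\langle\rho,\mathbf 1\rangle:\rho\text{ is an }I\text{-name}\}$, which names the set of values of $I$-names. By (N1) and part 1, $\mathbf 1\Vdash|\dot N|\le\omega_1$. So the maximal principle gives a name $\sigma$ for an element of ${}^{\omega_1}2$ such that

$$\mathbf 1\Vdash\ \ |F(\dot a)|>\omega_1\ \rightarrow\ \sigma\in F(\dot a)\setminus\dot N.\tag{$*$}$$

By (N2), we may take $\sigma$ to be an $(I\cup D)$-name, where $|D|<\kappa$ and $D\cap I=\emptyset$.

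Every $X_\alpha$ has size at least $\lambda$. So there are pairwise disjoint sets $D_\xi\subseteq X\setminus(I\cup D)$, for $\xi<\lambda$, with

$$|D_\xi\cap X_\alpha|=|D\cap X_\alpha|\quad\text{for all }\alpha.$$

Let $\pi_\xi$ be a permutation of $X$ that preserves each $X_\alpha$, exchanges $D$ with $D_\xi$, and fixes all other indices. It induces the automorphism $p\mapsto(\delta_p,S_p,f_p\circ\pi_\xi^{-1})$ of $P$.

This automorphism fixes $P_I$ pointwise, so it fixes $\dot a$, $\dot N$ and all check names. It sends $\sigma$ to an $(I\cup D_\xi)$-name $\sigma_\xi$, which therefore also satisfies $(*)$. Hence, in $V[G]$,

$$\sigma_\xi^G\in F(a)\setminus\dot N^G\quad\text{for all }\xi<\lambda.$$

If $\xi\ne\eta$, then $(I\cup D_\xi)\cap(I\cup D_\eta)=I$. By Lemma 2, an equality $\sigma_\xi^G=\sigma_\eta^G$ would put this value in $\dot N^G$. So the $\lambda$ values are distinct, and $|F(a)|\ge\lambda$.

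For the assertion about trees, we may assume that the tree has underlying set $\omega_1$. Code its order by some $a\in{}^{\omega_1}2$, using a pairing function from $V$. The characteristic functions of its branches then form a family $F(a)$ as above. ∎

Taking $\lambda=\mu$ completes the proof of (A).

## 4. The exact number of branches of a Kurepa tree

**Proof of part 3.** Let $T\in V[G]$ be a Kurepa tree with underlying set $\omega_1$. By part 2 it has at least $\lambda$ branches.

Choose $I$ with $|I|<\kappa$ such that the code of $T$ has an $I$-name, and put $L=I\cup X_2$. Then $P\cong P_L\times Q$, where $Q$ is the countable-support product of the collapses indexed by $X\setminus L$. So $V[G]$ is a $Q$-generic extension of $W=V[G\cap P_L]$, and $T\in W$. Since $P$ adds no $\omega$-sequences of ground-model elements, $Q$ is $\sigma$-closed in $W$ and the levels of $T$ are countable in $W$.

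The poset $P_L$ is $\kappa$-c.c. and has size $\lambda$. Counting nice names gives $2^{\omega_1}\le\lambda$ in $W$. It therefore suffices to show that $Q$ adds no branch to $T$ over $W$. This is Silver's argument [11], which we include.

Work in $W$, and suppose that $q$ forces $\dot b$ to be a new branch of $T$. Every $q'\le q$ has two extensions forcing incomparable nodes into $\dot b$. Otherwise, the nodes forced into $\dot b$ by extensions of $q'$ would form a chain in $W$, and $q'$ would force $\dot b$ to equal that chain.

Starting from $q_\emptyset=q$, recursively choose, for each $s\in{}^{<\omega}2$, conditions $q_{s^\frown0},q_{s^\frown1}\le q_s$ that force incomparable nodes into $\dot b$. Let $\delta<\omega_1$ exceed the heights of all these nodes. For each $y\in{}^\omega2$, take a lower bound of $\langle q_{y\restriction n}:n<\omega\rangle$ that decides the node of $\dot b$ on level $\delta$. Different $y$ give different nodes. So level $\delta$ is uncountable, a contradiction. ∎
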